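\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PB}[3]{\mathbb{P}_{#1,#2,#3}^{\mathrm{BES}(d),\mathrm{br}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}_{a,b,x}}
\newcommand{\hP}{\widehat{\mathcal{P}}_b(x)}
\newcommand{\cE}{\mathcal{E}_{a,b,x,j}(T)}

\title[Barrier estimates for Bessel bridges by reflection]{A short proof of the sharp barrier estimate for Bessel bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic formula of Chiarini and Powell for the probability that a Bessel bridge of dimension $d\ge0$ and length $T$ remains under a straight line. We reflect the end point of the bridge in the line and differentiate one explicit likelihood ratio. This also improves the error from $\log^2(T)/T$ to $1/T$. The two uniform bounds in the original statement turn out to be false in part of the parameter range. We prove them elsewhere, give counterexamples, and obtain replacements that hold throughout.
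\end{abstract}

\maketitle

\section{Introduction}

Barrier estimates are a basic tool in the study of extremes of branching processes \cite{Bramson}. Their versions for Bessel processes arise in work on cover times and on planar Brownian local times \cite{BRZ,Jego}. This article concerns the event
\[
\Omega_{a,b,T}:=\{X_t\le a+bt\quad\forall t\in[0,T]\}.
\]
For a Brownian bridge from $x$ to $a+bT-j$, the reflection principle shows that its probability is $1-e^{-2j(a-x)/T}$. Chiarini and Powell \cite{CP} found the corresponding asymptotics under $\PB{x}{a+bT-j}{T}$, the law of the $d$-dimensional Bessel bridge with the same end points (see Section~\ref{sec:pre}). With $I_\alpha$ the modified Bessel function, put
\[
\nu:=\frac d2-1,\qquad \hP:=x\left(1-\frac{I_{|\nu|+1}(bx)}{I_{|\nu|}(bx)}\right).
\]
We prove their theorem in the following form.

\begin{theorem}\label{thm:main}
Fix $d\ge0$. There are constants $\cP$ such that, writing
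\begin{equation}\label{eq:main}
\PB{x}{a+bT-j}{T}(\Omega_{a,b,T})=\frac{j(a-x)}{T}\big(\cP+\cE\big)+\frac jT\,\hP
\end{equation}
for $b,T>0$, $0\le x<a$ and $0<j<a+bT$, the following hold.
\begin{enumerate}
\item[(i)] With the other parameters fixed, $\cE\to0$ as $T\to\infty$, $\cP\to2$ as $a\to\infty$, and $\hP\to(2|\nu|+1)/(2b)$ as $x\to\infty$.
\item[(ii)] For each compact $K\subset(0,\infty)$ there is $C=C(K,d)$ such that, whenever $b\in K$,
\begin{gather}
|\cE|\le C\,\frac{1+a+j(1+a-x)^2}{(a-x)\,T},\label{eq:E}\\
\left|(a-x)(\cP-2)-\hP+\frac{2|\nu|+1}{b}\right|\le\frac{C}{1+a}.\label{eq:P}
\end{gather}
In particular, $|\cP-2|\le C/(a-x)$.
\item[(iii)] If $b\in K$ and $a>1$, then
\begin{align}
|\cE|&\le C\,\frac{\log^2T}{T}\max\left\{\frac{ja^2}{a-x},\frac{ja^{5/2}}{(a-x)^4}\right\}
&&\text{provided } ja\log^2T\ge1,\label{eq:Eold}\\
|\cP-2|&\le\frac{C}{\sqrt a\,\min\{a-x,1\}}
&&\text{provided } a-x\ge\sqrt a.\label{eq:Pold}
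\end{align}
\end{enumerate}
\end{theorem}

The statement of \cite[Theorem 1.1]{CP} consists of (i) and (iii), without the two provisos. The first proviso holds, for example, whenever $j\ge1$ and $T\ge3$. Neither can be dropped, so the original statement needs correcting. Note that $\cP$ is uniquely determined by \eqref{eq:main} and the requirement $\cE\to0$, so a different choice of constants would not help.

\begin{proposition}\label{prop:sharp}
Fix any $d\ge0$, $b>0$ and $C<\infty$.
\begin{enumerate}
\item[(a)] If $x=0$, $T=a\to\infty$ and $ja\log^2T\to0$, the inequality in \eqref{eq:Eold} eventually fails.
\item[(b)] If $a\to\infty$ and $(a-x)/\sqrt a\to0$, the inequality in \eqref{eq:Pold} eventually fails.
\end{enumerate}
\end{proposition}

\begin{remark}
One can also repair \eqref{eq:Pold} by splitting the leading term differently. If $\hP$ in \eqref{eq:main} is replaced by $2\hP-(2|\nu|+1)/b$, then by \eqref{eq:P} the new constant $\cP$ is within $C/(a(a-x))$ of $2$. It therefore satisfies the inequality in \eqref{eq:Pold} for every $x\in[0,a)$.
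\end{remark}

In \cite{CP} the leading constant is given as a series. The proof of Theorem~\ref{thm:main} does not use this series, but we recover it for completeness.

\begin{proposition}\label{prop:series}
Let $E_n$ be exponential with rate $j_{|\nu|,n}^2/2$, where $j_{|\nu|,n}$ is the $n$-th positive zero of $J_{|\nu|}$. With $p_t$ as in \eqref{eq:density}, let $f(t):=p_t(1,x/a)$ for $t>0$ and $f(t):=0$ for $t\le0$. Then, for $u:=1/(ab)$,
\[
\cP=1+\frac{2}{b(a-x)}\sum_{n\ge1}\left(1-\frac{\E[f(u-E_n)]}{f(u)}\right).
\]
\end{proposition}

The proof in \cite{CP} first flattens the barrier by time inversion, in the spirit of \cite{SalYor}. It then expands a hitting time as a random series of exponential variables, and finally estimates sums over the zeros of $J_{|\nu|}$. Our proof of Theorem~\ref{thm:main} needs none of these steps. Its inputs are the transition density, optional stopping, and the leading asymptotics of $I_{|\nu|}$.

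The idea of comparing a bridge with one that ends at the reflected point is not new. In likelihood ratio form it goes back at least to Siegmund and Yuh \cite{SY}; see also \cite{Siegmund}. For Bessel processes and a flat barrier it was used by Ma{\l}ecki, Serafin and \.Z\'orawik \cite{MSZ} and by Serafin \cite[proof of Theorem 4.1]{Serafin}, whose argument is the closest to ours. Translated to the present setting, it gives the coefficient of $j/T$ as $2(a-x)+O(1)$, which does not yet give a limit or a rate. What we add is to work directly with the sloping barrier, to write the $O(1)$ term as an expectation, and to show that this expectation converges by differentiating it in $T$.

\section{Preliminaries}\label{sec:pre}

Set $\mu:=|\nu|$ and $\kappa:=\mu+\frac12$. Our conventions are as follows.
\begin{itemize}
\item $\mathbb P_x$ and $\E_x$ refer to the Bessel process $X$ of dimension $2\mu+2$ started at $x$.
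\item $\PB{x}{y}{T}$ is the law of its bridge from $x$ to $y$ in time $T$. For $d\ge2$ we have $2\mu+2=d$. For $d<2$ this is the convention of \cite{CP}: the $d$-dimensional process is killed at $0$, so its bridges are those of dimension $4-d=2\mu+2$.
\item The constants in $\lesssim$ and $O(\cdot)$ are deterministic. They depend only on $d$ and on a compact set $K\subset(0,\infty)$ containing $b$.
\end{itemize}

\subsection{The transition density}
With respect to $y^{2\mu+1}dy$, the transition density of $X$ is \cite[Chapter XI, \S1]{RY}
\begin{equation}\label{eq:density}
p_t(x,y)=t^{-\mu-1}e^{-(x-y)^2/(2t)}\,h(xy/t),\qquad h(z):=z^{-\mu}e^{-z}I_\mu(z).
\end{equation}
The function $h$ is entire, and positive on $[0,\infty)$. Define
\[
\phi(z):=\kappa+\frac{zh'(z)}{h(z)}.
\]
Since $(z^{-\mu}I_\mu)'=z^{-\mu}I_{\mu+1}$, we have
\begin{equation}\label{eq:hatP}
\hP=\frac{\kappa-\phi(bx)}{b}.
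\end{equation}
Hankel's expansion \cite[(10.40.1)]{DLMF} states that $g(z):=\sqrt{2\pi}\,z^\kappa h(z)=1+O(1/|z|)$ as $z\to\infty$ in the sector $|\arg z|\le\pi/4$. By Cauchy's estimates, $(\log g)'(z)=O(z^{-2})$ and $(\log g)''(z)=O(z^{-3})$ for large real $z$. As $\phi=z(\log g)'$, it follows that
\begin{equation}\label{eq:phi}
|\phi(z)|\lesssim\frac1{1+z},\qquad|\phi'(z)|\lesssim\frac1{(1+z)^2}\qquad\text{for all }z\ge0.
\end{equation}

\subsection{Crossing times for Bessel bridges}
Let $\tau$ be the first time that $X$ goes strictly above a given line. For $t<T$, the bridge restricted to $[0,t]$ has density $p_{T-t}(X_t,y)/p_T(x,y)$ with respect to $\mathbb P_x$, and this density is a continuous martingale. Stopping it at $\tau\wedge t$ and letting $t\uparrow T$ gives
\begin{equation}\label{eq:cross}
\PB{x}{y}{T}(\tau<T)=\E_x\left[\frac{p_{T-\tau}(X_\tau,y)}{p_T(x,y)}\,;\ \tau<T\right].
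\end{equation}

\section{Proof of the linear barrier estimate}

Let $\Pi$ denote the probability in \eqref{eq:main}, and put
\[
\Delta:=a-x,\qquad\beta:=b+\frac aT,\qquad\delta:=\frac{j}{\beta T}\in(0,1).
\]
Thus the barrier ends at $\beta T$ and the bridge ends at $(1-\delta)\beta T$. There are three steps.
\begin{enumerate}
\item Express $\Pi$ exactly by reflecting the end point to $(1+\delta)\beta T$.
\item Expand this expression to first order in $\delta$.
\item Show that the first-order coefficient converges as $T\to\infty$.
\end{enumerate}

\medskip\noindent\textbf{Step (1).}
Let $\tau:=\inf\{t\ge0:X_t>a+bt\}$, so that $\tau>0$ and $\Omega_{a,b,T}$ is the complement of $\{\tau<T\}$. We work under $\mathbb P_x$, where the law of $\tau$ depends on neither $j$ nor $T$. On $\{\tau<T\}$ define, for $|r|<1$,
\[
D_r:=\frac{p_{T-\tau}(a+b\tau,(1+r)\beta T)}{p_T(x,(1+r)\beta T)},\qquad
Z:=\frac{\beta T(a+b\tau)}{T-\tau}=a\beta+\frac{\beta^2T\tau}{T-\tau}.
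\]
On $\{\tau\ge T\}$ we set $D_r$, and any product containing it, equal to $0$.

By \eqref{eq:cross}, $\E_x[D_r]$ is the probability that the bridge ending at $(1+r)\beta T$ crosses the barrier. For $r>0$ it is certain to do so. Hence
\begin{equation}\label{eq:reflect}
\E_x[D_r]\le1,\qquad\E_x[D_\delta]=1,\qquad\Pi=\E_x[D_\delta-D_{-\delta}].
\end{equation}
The spatial increments in the numerator and denominator of $D_r$ are $b(T-\tau)+r\beta T$ and $\Delta+bT+r\beta T$. Expanding their squares in \eqref{eq:density} gives, on $\{\tau<T\}$,
\begin{equation}\label{eq:D}
D_r=\Big(\frac{T}{T-\tau}\Big)^{\mu+1}\frac{h((1+r)Z)}{h((1+r)\beta x)}
\exp\Big(\frac{b^2\tau}{2}+b\Delta+\frac{\Delta^2}{2T}+r\beta\Delta-\frac{r^2}{2}(Z-a\beta)\Big).
\end{equation}
The only non-explicit quantity in the expansion of $\Pi$ will be
\[
m_T:=\E_x[D_0\,\phi(Z)],
\]
which does not depend on $j$. Since $Z\ge a\beta\ge ab$, \eqref{eq:phi} and \eqref{eq:reflect} give
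\begin{equation}\label{eq:m}
|m_T|\lesssim\frac1{1+a}.
\end{equation}

The next two lemmas are the outcomes of Steps (2) and (3).

\begin{lemma}\label{lem:two}
With $\varepsilon:=\delta(1+\beta\Delta)$, we have $\Pi=2\delta\big(\beta\Delta+m_T-\phi(\beta x)\big)+O(\varepsilon^2)$.
\end{lemma}

\begin{lemma}\label{lem:three}
The limit $m:=\lim_{T\to\infty}m_T$ exists, and $|m_T-m|\lesssim(1+a)/T$ for all $T>0$.
\end{lemma}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying Lemma~\ref{lem:two} by $T/j=1/(\beta\delta)$ and using $\beta\ge b$, we get
\begin{equation}\label{eq:finiteT}
\frac Tj\,\Pi=2\Delta+\frac2\beta\big(m_T-\phi(\beta x)\big)+O\Big(\frac{j(1+\Delta)^2}{T}\Big).
\end{equation}
Replacing $m_T$ by $m$ costs $O((1+a)/T)$, by Lemma~\ref{lem:three}. Replacing $\beta$ by $b$ then costs $O(a/T)$, because $s\mapsto(m-\phi(sx))/s$ has derivative $O(1)$ on $[b,\infty)$ by \eqref{eq:phi} and \eqref{eq:m}. So \eqref{eq:E} holds if we define $\cP$ by
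\begin{equation}\label{eq:limit}
\Delta\,\cP+\hP=2\Delta+\frac2b\big(m-\phi(bx)\big).
\end{equation}
By \eqref{eq:hatP} this reads $\Delta(\cP-2)=\hP-2\kappa/b+2m/b$, so \eqref{eq:P} follows from \eqref{eq:m}. By \eqref{eq:hatP} and \eqref{eq:phi}, $\hP$ is bounded and tends to $\kappa/b$ as $x\to\infty$. This proves (ii) and (i).

For (iii), let $a>1$. If $\Delta\ge\sqrt a$, then $|\cP-2|\lesssim1/\Delta\le1/\sqrt a$, which is \eqref{eq:Pold}. Now suppose $ja\log^2T\ge1$. For $T\ge2$, \eqref{eq:E} gives
\[
\Delta\,|\cE|\lesssim\frac{a+ja^2}{T}\lesssim\frac{ja^2\log^2T}{T}.
\]
For $T<2$, Lemma~\ref{lem:two} and $\Pi\le1$ give $\Pi\lesssim\varepsilon\lesssim j(1+\Delta)/T$. Hence by \eqref{eq:main} and \eqref{eq:limit}, $\Delta|\cE|\lesssim a\le2ja^2\log^2(T)/T$. In both cases \eqref{eq:Eold} follows.
\end{proof}

\noindent\textbf{Step (2).} We differentiate \eqref{eq:D} in $r$.

\begin{proof}[Proof of Lemma~\ref{lem:two}]
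The main term is $O(\varepsilon)$ and $\Pi\le1$, so the claim is trivial if $\varepsilon>1/2$. Assume $\varepsilon\le1/2$, so that $\delta\le1/2$. On $\{\tau<T\}$ and for $|r|\le\delta$,
\begin{equation}\label{eq:dr}
\begin{split}
\partial_r\log D_r&=\beta\Delta+\frac{\phi((1+r)Z)-\phi((1+r)\beta x)}{1+r}-r(Z-a\beta)\\
&=\beta\Delta+\phi(Z)-\phi(\beta x)-r(Z-a\beta)+O(\delta),
\end{split}
\end{equation}
since $\phi(z)$ and $z\phi'(z)$ are bounded. The unbounded term $r(Z-a\beta)$ is odd in $r$, so it disappears on integrating over $[-\delta,\delta]$:
\[
\Lambda:=\log\frac{D_\delta}{D_{-\delta}}=2\delta\big(\beta\Delta+\phi(Z)-\phi(\beta x)\big)+O(\delta^2).
\]
In particular $\Lambda=O(\varepsilon)$, and so $1-e^{-\Lambda}=\Lambda+O(\varepsilon^2)$. By \eqref{eq:reflect},
\[
\Pi=\E_x\big[D_\delta(1-e^{-\Lambda})\big]=2\delta\big(\beta\Delta+\E_x[D_\delta\,\phi(Z)]-\phi(\beta x)\big)+O(\varepsilon^2).
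\]
It remains to replace $D_\delta$ by $D_0$. Since $\beta\Delta\le a\beta\le Z$, \eqref{eq:dr} gives $|\partial_rD_r|\lesssim(1+Z)D_r$. By \eqref{eq:phi}, the factor $1+Z$ is absorbed by $\phi(Z)$. Hence
\[
\big|\E_x[D_\delta\,\phi(Z)]-m_T\big|\lesssim\int_0^\delta\E_x[D_r]\,dr\le\delta.\qedhere
\]
\end{proof}

\noindent\textbf{Step (3).} We differentiate \eqref{eq:D} in $T$.

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Fix a path, and regard $N_T:=D_0\,\phi(Z)$ as a function of $T$. It vanishes for $T\le\tau$ and is smooth for $T>\tau$. It is also continuous at $\tau$. Indeed, as $T\downarrow\tau$, the variable $Z$ is of order $(T-\tau)^{-1}$ and $|h(Z)\phi(Z)|\lesssim Z^{-\mu-3/2}$, so by \eqref{eq:D} $N_T$ is at most of order $(T-\tau)^{1/2}$.

For $T>\tau$ we have
\[
-\partial_T\log\beta=\frac{a\beta}{(\beta T)^2},\qquad
-\partial_T\log\frac{T}{T-\tau}=\frac{Z-a\beta}{(\beta T)^2},\qquad
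-\partial_T\log Z=\frac{Z}{(\beta T)^2},
\]
the third identity being the sum of the first two. All three quantities lie in $[0,Z/(bT)^2]$. Moreover $zh'(z)/h(z)$ is bounded and $\Delta^2\le aZ/b$. So \eqref{eq:D} and \eqref{eq:phi} give
\[
|\partial_T\log D_0|\lesssim\frac{(1+a)Z}{T^2},\qquad
|\partial_T\phi(Z)|\lesssim\frac{Z^2|\phi'(Z)|}{T^2}\lesssim\frac1{T^2}.
\]
Once more $\phi(Z)$ absorbs the factor $Z$, and we obtain $|\partial_TN_T|\lesssim(1+a)D_0/T^2$. Since $\E_x[D_0]\le1$ for every $T$, Tonelli's theorem yields, for $T'>T$,
\[
|m_{T'}-m_T|\le\int_T^{T'}\E_x|\partial_SN_S|\,dS\lesssim\frac{1+a}{T}.
\]
Both claims follow.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Propositions~\ref{prop:sharp} and~\ref{prop:series}}

This section only serves to compare Theorem~\ref{thm:main} with the statement in \cite{CP}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
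(a) Here $\Delta=a$, $\beta=b+1$ and $\phi(0)=\kappa$. Subtracting \eqref{eq:limit} from \eqref{eq:finiteT} and using \eqref{eq:m}, we find
\[
a\,\cE=\frac{2\kappa}{b}-\frac{2\kappa}{b+1}+O\Big(\frac1a+ja\Big)\longrightarrow\frac{2\kappa}{b(b+1)}>0.
\]
The inequality in \eqref{eq:Eold} would give $a|\cE|\le Cja\log^2T\to0$.

(b) Here $x\to\infty$, so \eqref{eq:P} gives $\Delta(\cP-2)\to-\kappa/b\ne0$. The inequality in \eqref{eq:Pold} would give $\Delta|\cP-2|\le C\max\{\Delta,1\}/\sqrt a\to0$.
\end{proof}

\begin{remark}
For $d=3$, the need for a proviso in \eqref{eq:Pold} can be checked independently of our proof. The bridge is then a Brownian bridge conditioned to stay positive, so
\[
\Pi\le\frac{1-e^{-2j\Delta/T}}{1-e^{-2x(a+bT-j)/T}},
\qquad\text{whence}\qquad
\Delta\,\cP+\hP\le\frac{2\Delta}{1-e^{-2bx}}.
\]
Thus $\limsup_{a\to\infty}\mathcal P_{a,b,a-1}\le2-1/b$, whereas the unrestricted bound would make the limit $2$. The discrepancy comes from the proof of \cite[Lemma 3.3]{CP}, where the expansion of $\frac2b\sum_n\exp(-j_{|\nu|,n}^2/(2ab))$ lacks its constant term. For $d=3$ the zeros are $n\pi$, and Poisson summation gives $\sqrt{2a/(\pi b)}-1/b+o(1)$.
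\end{remark}

For the series we follow the route of \cite{CP}, but with all parameters fixed and no error estimates. We use the following result of Kent \cite{Kent}. Under $\mathbb P_z$ with $0<z<1$, the passage time $\sigma$ of level $1$ has the law of $\sum_nB_nE_n$, where the $B_n$ are Bernoulli variables with mean $1-z^2$ and all variables are independent. Also $\sum_n\E[E_n]<\infty$, since $j_{\mu,n}\sim n\pi$.

\begin{proof}[Proof of Proposition~\ref{prop:series}]
Consider the classical change of variables $s=t/(a\ell)$, $\eta=\xi/\ell$, where $\ell=a+bt$ (see \cite{AP}). For two space-time points $(t,\xi)$ and $(t',\xi')$ with $t<t'$, we have $s'-s=(t'-t)/(\ell\ell')$, and \eqref{eq:density} gives
\[
p_{s'-s}(\eta,\eta')=(\ell\ell')^{\mu+1}\exp\Big(\frac{b\xi'^2}{2\ell'}-\frac{b\xi^2}{2\ell}\Big)\,p_{t'-t}(\xi,\xi').
\]
The exponential factors telescope in the finite-dimensional densities of a bridge. So our bridge is mapped to the Bessel bridge from $y:=x/a$ to $1-\delta$ in time $v:=1/(a\beta)$, and the barrier is mapped to the level $1$. As $p_t$ is symmetric, we may reverse time. Then \eqref{eq:cross} gives
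\begin{equation}\label{eq:flat}
p_v(1-\delta,y)\,\Pi=\big(p_v(1-\delta,y)-p_v(1,y)\big)+\E_{1-\delta}\big[f(v)-f(v-\sigma)\big].
\end{equation}

Divide by $\delta f(u)$ and let $T\to\infty$, so that $\delta\to0$ and $v\to u$. By Theorem~\ref{thm:main}, the left side tends to $b(\Delta\,\cP+\hP)$. The first term on the right tends to
\[
-\partial_z\log p_u(z,y)\big|_{z=1}=b\big(\Delta+\hP\big).
\]
Since $y<1$, the function $f$ is Lipschitz on $\mathbb R$. With $S_n:=\sum_{k<n}B_kE_k$, telescoping shows that the last term of \eqref{eq:flat} equals
\[
(2\delta-\delta^2)\sum_{n\ge1}\E\big[f(v-S_n)-f(v-S_n-E_n)\big].
\]
The $n$-th summand is bounded in modulus by $\|f'\|_\infty\E[E_n]$. It tends to $f(u)-\E[f(u-E_n)]$, because $S_n=0$ with probability tending to $1$. Dominated convergence now gives
\[
b\Delta\,\cP=b\Delta+2\sum_{n\ge1}\left(1-\frac{\E[f(u-E_n)]}{f(u)}\right).\qedhere
\]
\end{proof}

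\end{document}
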